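\documentclass{svjour3}
\smartqed
\usepackage{amsmath,amssymb}

\begin{document}

\title{Counting the Specific Heat Divergences of Charged Lovelock-AdS Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine how many times the specific heat of a charged, spherically symmetric AdS black hole can diverge in Lovelock gravity with positive couplings. We prove a rule of signs that bounds the total number of divergences, over all temperatures, by the number of rises in an explicit sequence of ratios of the couplings. The largest possible number at order $k$ is $2\lfloor k/2\rfloor+2$. The largest possible number in $d$ dimensions is $2\lfloor (d-1)/4\rfloor$ for odd $d$ and two more for even $d$. In both statements the largest number of $P$--$V$ critical points is one less. All these maxima are attained. The bound on divergences in terms of $d$ also holds in quasi-topological gravity with any number of non-negative couplings, including the infinite towers that produce regular black holes. For Lovelock theories with a unique vacuum, the rule gives the complete stability pattern in every dimension and at every order.
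\keywords{Lovelock gravity \and Black hole thermodynamics \and Davies points \and Quasi-topological gravity}
\end{abstract}

\section{Introduction}\label{sec:intro}

Black holes carry an entropy and radiate at a definite temperature \cite{bek,haw}, so one can ask whether they are stable in a heat bath. The question is particularly natural in AdS space, where large black holes reach equilibrium with their radiation \cite{hp} and describe thermal states of a dual field theory \cite{witten}. Local stability is decided by the sign of the specific heat. The points at which it diverges, known as Davies points \cite{davies}, separate stable from unstable branches. The Reissner-Nordstr\"om-AdS black hole has at most two of them, and they underlie its van der Waals behaviour \cite{cejm,km}. Their number is also the input to the recent geometric, topological and complex classifications of black hole thermodynamics \cite{zwzz}.

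Lovelock gravity \cite{lovelock} allows richer behaviour. Prasobh, Suresh and Kuriakose \cite{psk} studied the theories with a unique AdS vacuum \cite{ctz}. From plots for selected dimensions and orders they found two Davies points at small charge, and compared them with the singularities of a thermodynamic metric. The two cases of highest order in this family are treated in \cite{mp,kuang}. For general couplings, triple points occur in six-dimensional Gauss-Bonnet gravity and in third order theories \cite{weiliu,fkms}. The critical points at these low orders are analysed in \cite{fkms,blt,xiaxu}.

The closest work at arbitrary order is that of Wu and Mann \cite{wumann}. They found numerical examples with six Davies points at order four and eight at order six, and estimated by counting parameters how often one temperature can be attained. Such a count gives no upper bound. Even a bound on the number of black holes at each temperature would not limit the Davies points, because different oscillations of the temperature can take place at different heights. Descartes' rule applied directly to $dT/dr_+$ allows $2k$ Davies points at order $k$. We know of no sharp bound at general order.

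The same question arises in quasi-topological gravity \cite{or,mr}, which has couplings of arbitrarily high order in each dimension $d\ge5$. Infinite towers of them remove the central singularity \cite{bch}. Van der Waals behaviour has been found for particular towers \cite{hkms,haowang}. With unrestricted couplings even the number of horizons is unbounded \cite{bhmm}.

In the present work we bound the Davies points and the critical points in all these theories when the couplings are non-negative, and we show that the resulting maxima for each order and each dimension are attained. The proof combines three classical ideas: the Budan-Fourier count of sign changes, Laguerre's polar derivative \cite{rs}, and Rolle's theorem along curves \cite{khov}. A related problem, the number of critical points of the logarithmic derivative of a polynomial, was solved by Tyaglov \cite{tyaglov}; we do not use his theorem. The paper is arranged as follows. Sect.~\ref{sec:thermo} introduces the black holes and states the results. Sect.~\ref{sec:rule} proves the rule of signs, and Sect.~\ref{sec:sharp} constructs black holes that saturate it. Sect.~\ref{sec:app} deals with infinite towers and with the unique-vacuum theories. Sect.~\ref{sec:concl} contains the conclusions.

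\section{Thermodynamic stability of charged Lovelock-AdS black holes}\label{sec:thermo}

Let $d\ge4$, write $n=d-1$, and set Newton's constant to one. The charged, spherically symmetric solutions are \cite{cai,wumann}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{d-2}^2,\qquad \psi=\frac{1-f}{r^2},
\end{equation}
\begin{equation}\label{wheeler}
h(\psi)\equiv\sum_{j=0}^{k}\alpha_j\psi^j=\frac{\mu}{r^{n}}-\frac{q^2}{r^{2n-2}} .
\end{equation}
The $\alpha_j$ are the rescaled couplings, and $\alpha_0=16\pi P/[(d-1)(d-2)]$ measures the pressure. The mass is $M=(d-2)\Omega_{d-2}\,\mu/16\pi$, and $q$ is proportional to the charge. Lovelock gravity has $2k\le n$. Quasi-topological gravity obeys the same equation with larger $k$ \cite{bch,hkms}, so we leave $k\geq1$ unrestricted. Until Sect.~\ref{sec:app} we assume that $\alpha_0,\dots,\alpha_k>0$ and $q\ne0$.

Let $r_+$ be the horizon radius, and put
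\begin{equation}
u=\frac1{r_+},\qquad p(u)=h(u^2),\qquad c=(n-2)q^2,\qquad \tau=2\pi T .
\end{equation}
Evaluating (\ref{wheeler}) and its derivative at the horizon gives
\begin{equation}\label{temp}
\mu=r_+^np(u)+q^2r_+^{2-n},\qquad
\tau(u)=\frac{np-up'-c\,u^{2n-2}}{p'} .
\end{equation}
The entropy satisfies $dM=T\,dS$, with
\begin{equation}
\frac{dS}{dr_+}=\frac{(d-2)\Omega_{d-2}}{4}\,r_+^{d-3}\,h'(u^2)>0 .
\end{equation}
The coefficients of the numerator of $\tau$ change sign once. Hence $T>0$ exactly when $r_+$ exceeds an extremal radius $r_e$, and we consider only this range.

Suppose $h$ has a negative zero and increases to the right of it. Then (\ref{wheeler}) defines a smooth, asymptotically AdS exterior, because its right side is positive for $r\ge r_+$. Also $f>0$ there, because $\mu$ increases with $r_+$. Our upper bounds do not need this condition, and our examples satisfy it.

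The specific heat at fixed charge and pressure is
\begin{equation}
C=T\,\frac{dS/dr_+}{dT/dr_+},
\end{equation}
which has the sign of $dT/dr_+$. A \emph{Davies point} is a zero of $dT/dr_+$ with $T>0$. We write $N_D$ for their number, counted with multiplicity. It is even, since $T$ increases near $r_e$ and at large $r_+$. A \emph{critical point} is a solution of $\partial_{r_+}P=\partial_{r_+}^2P=0$ with $T>0$, where the derivatives are taken at fixed $T,q,\alpha_1,\dots,\alpha_k$. We write $N_c$ for their number, with no restriction on the pressure at which they occur.

Let $\ell=\min\{k,\lfloor(d-3)/2\rfloor\}$. There are three cases.
\begin{description}
\item[Case (i):] $d\ge2k+3$. Here $\ell=k$ and $2\ell\le n-2$.
\item[Case (ii):] $d$ is odd and $d\le2k+1$. Here $\ell<k$ and $2\ell=n-2$.
\item[Case (iii):] $d$ is even and $d\le2k+2$. Here $\ell<k$ and $2\ell=n-3$.
\end{description}
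Put $\sigma=1$ in Case (iii) and $\sigma=0$ otherwise. Define the coupling ratios
\begin{equation}\label{rho}
\rho_j=\frac{(n-2j)(n-2j-1)}{(2j+1)(2j+2)}\,\frac{\alpha_j}{\alpha_{j+1}},\qquad j=0,\dots,\ell,
\end{equation}
with $\rho_k=+\infty$ in Case (i). To count the \emph{rises} of a finite sequence, merge equal neighbouring entries and count the maximal stretches of consecutive upward steps. For example, $(1,2,3,2,5)$ has two rises.

\begin{theorem}\label{thm:rule}
Let $A$ be the number of rises of $(\rho_0,\rho_1,\dots,\rho_\ell)$, and let $B$ be the number of rises of $(0,\rho_1,\dots,\rho_\ell)$. For every non-zero charge,
\begin{equation}\label{rule}
N_D\le 2A+2\sigma,\qquad N_c\le 2B+2\sigma-1 .
\end{equation}
\end{theorem}

A sequence of $\ell+1$ entries has at most $\lceil\ell/2\rceil$ rises. Therefore
\begin{equation}\label{Ndk}
N_D\le\mathcal N(d,k)\equiv2\lceil \ell/2\rceil+2\sigma,\qquad N_c\le\mathcal N(d,k)-1 .
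\end{equation}

\begin{theorem}\label{thm:sharp}
For each $d\ge4$ there is a Lovelock theory of order $k=\lfloor(d-1)/2\rfloor$, with positive couplings and an AdS vacuum, and there is a charge, for which both bounds in (\ref{Ndk}) are equalities. Consequently the largest value of $N_D$ at order $k$, over all dimensions, is $2\lfloor k/2\rfloor+2$. The largest value in $d$ dimensions, over all orders, is
\begin{equation}\label{Nd}
\mathcal N_d=\begin{cases}2\lfloor(d-1)/4\rfloor,& d\ \text{odd},\\[2pt]
2\lfloor(d-1)/4\rfloor+2,& d\ \text{even}.\end{cases}
\end{equation}
In both statements the largest value of $N_c$ is one less.
\end{theorem}

The first values are:
\begin{center}
\begin{tabular}{c|ccccccccccc}
$d$&4&5&6&7&8&9&10&11&12&13&14\\\hline
$\mathcal N_d$&2&2&4&2&4&4&6&4&6&6&8
\end{tabular}
\end{center}

These bounds also control the global phase structure. There are at most $N_D/2+1$ intervals on which $T(r_+)$ increases, and each contains at most one equilibrium with a bath of temperature $T_0$. Since $S$ increases with $r_+$, the global minimizer of $M-T_0S$ cannot move to smaller $r_+$ as $T_0$ grows. Every jump of the minimizer therefore takes it to a later interval. It follows that an entire isobar contains at most $A+\sigma$ first order transitions between black holes.

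\section{The rule of signs}\label{sec:rule}

We compare the temperature with two chains of auxiliary curves. One chain controls the region $u>\tau$ and the other the region $u<\tau$. The two counts contain the same boundary term on the line $u=\tau$, with opposite signs. What remains is a count at $u=0$, which depends only on the couplings.

\subsection{Two chains of curves}

In the variables $s=u/\tau$ and $X=\tau^2$, the equation for $\tau$ in (\ref{temp}) reads $F(s,X)=0$, where
\begin{equation}\label{F}
F=\sum_{j}\alpha_jX^j\varphi_j(s)-cX^{n-1}s^{2n-2},\qquad
\varphi_j=(n-2j)s^{2j}-2j\,s^{2j-1}.
\end{equation}
The polar derivative $\mathcal L=(n-1)+(1-s)\partial_s$ removes the odd power from each $\varphi_j$:
\begin{equation}\label{Lphi}
\mathcal L\varphi_j=(n-2j)(n-2j-1)s^{2j}-2j(2j-1)s^{2j-2}.
\end{equation}
Put $G=\mathcal LF$, $F_i=\partial_s^iF$ and $G_i=\partial_s^iG$. Then
\begin{equation}\label{GF}
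G_i=(n-1-i)F_i+(1-s)F_{i+1}.
\end{equation}
With the falling factorial $(a)_i=a(a-1)\cdots(a-i+1)$, we have, for $i\le n$,
\begin{align}
F_i={}&\sum_{2j\ge i}\alpha_jX^j(2j)_i\,s^{2j-i-1}\beta_{ij}
-cX^{n-1}(2n-2)_i\,s^{2n-2-i},\label{Fi}\\
G_i={}&\sum_{2j\ge i}\alpha_jX^j(2j)_i\,s^{2j-i-2}\gamma_{ij}\nonumber\\
&-cX^{n-1}(2n-2)_i\,s^{2n-3-i}\big[2n-2-i-(n-1)s\big],\label{Gi}
\end{align}
where
\begin{align*}
\beta_{ij}&=(n-2j)s-(2j-i),\\
\gamma_{ij}&=(n-2j)(n-2j-1)s^2-(2j-i)(2j-i-1).
\end{align*}

We say that a function of $(s,X)$ \emph{defines a curve} on an interval of $s$ if, for each such $s$, it has exactly one positive root in $X$, the root is simple, and the function is positive below it and negative above it. By Descartes' rule this holds when the coefficients of the powers of $X$ change sign once, from positive to negative. The root is then an analytic and algebraic function of $s$.

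\begin{lemma}\label{lem:curves}
\begin{enumerate}
\item[(a)] For $0\le i\le2\ell$, $F_i$ defines a curve $X_i(s)$ on $s>1/2$. The curve $X_0$ exists for all $s>0$. If $\ell\ge1$, $F_1$ has a positive root exactly for $s>1/(n-2)$, and defines the curve $X_1$ there.
\item[(b)] For $0\le i\le2\ell$, $G_i$ defines a curve $Y_i(s)$ on $0<s\le1$.
\item[(c)] For all $X>0$ we have $F_n<0$ on $s>0$, $\,G_{2\ell+1}<0$ on $0<s<1$, and $F_{2\ell+1}<0$ on $0<s\le1$. In Cases (i) and (ii), $F_{2\ell+1}<0$ for all $s>0$.
\item[(d)] In Case (iii), $F_{n-2}$ and $F_{n-1}$ define curves $X_{n-2}$ and $X_{n-1}$ on $s>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The factor $\beta_{ij}$ decreases with $j$ and is non-positive for $2j\ge n$. The charge term in (\ref{Fi}) is negative and has higher degree in $X$ than every positive term. Thus $F_i$ defines a curve when the first factor, with $j=\lceil i/2\rceil$, is positive, and $F_i<0$ otherwise. This first factor is $(n-i)s$ for even $i$ and $(n-i-1)s-1$ for odd $i$. An odd $i\le2\ell$ has $n-i-1\ge2$. This proves (a), (d) and the statements about $F$ in (c); in Case (i) the sum in $F_{2\ell+1}$ is empty.

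Now let $s\le1$ and $i\le n-1$. The factor $\gamma_{ij}$ decreases with $j$ while $2j\le n-1$. It is non-positive for $2j=n-1$, since its first product vanishes. It is also non-positive for $2j\ge n$, since then $2j-i-1\ge2j-n\ge0$. The charge term in (\ref{Gi}) is negative unless $i=n-1$ and $s=1$. For $i\le2\ell$, the first factor, with $j=\lceil i/2\rceil\le\ell$, equals $(n-2j)(n-2j-1)s^2>0$. This proves (b). For $i=2\ell+1$ the sum is empty in Case (i), and contains only terms with $2j\ge n-1$ in the other cases. This completes (c). \qed
\end{proof}

The map $(u,\tau)\mapsto(s,X)$ is an analytic diffeomorphism of the positive quadrant, and the curve $F=0$ is a graph over both $u$ and $s$. Hence $N_D$ is the number of zeros of $X_0'$ on $(0,\infty)$, with multiplicity. Next, $F_1$ does not contain $\alpha_0$, and the conditions for a critical point are $F_1=F_2=0$. Hence the critical points are the zeros of $X_1'$.

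The derivative $X_i'$ has the sign of $F_{i+1}(s,X_i(s))$, and similarly for $Y_i'$ and $G_{i+1}$. None of the curves is constant. Otherwise $F_i$ or $G_i$ would vanish identically in $s$ at some $X>0$, contradicting Lemma~\ref{lem:curves}(c). Being algebraic, each $X_i'$ and $Y_i'$ has finitely many zeros.

\subsection{Comparison of neighbouring curves}

Let $Z_{(a,b)}$ denote the number of zeros in $(a,b)$, counted with multiplicity.

\begin{lemma}\label{lem:rolle}
Let analytic functions $\Phi$ and $\Psi$ define curves $x(s)$ and $y(s)$. Suppose that $\partial_s\Phi=w(s)\Psi$ on $X=x(s)$, with $w$ analytic and positive. If $x'y'\ne0$ at $a$ and at $b$, then
\begin{equation}\label{rolle}
Z_{(a,b)}(x')\le Z_{(a,b)}(y')+v(a)-v(b),
\end{equation}
where $v=1$ if $x'y'<0$ and $v=0$ if $x'y'>0$.
\end{lemma}

\begin{proof}
Write $\Psi=(y(s)-X)\widetilde\Psi$, with $\widetilde\Psi$ analytic and positive. Implicit differentiation gives $x'=\lambda\,(y-x)$, where $\lambda=w\widetilde\Psi/|\partial_X\Phi|>0$. Put $H=e^{\int\lambda}(y-x)$. Then $H$ is a positive multiple of $x'$, and $H'=e^{\int\lambda}y'$ is a positive multiple of $y'$.

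Let $s$ run from $a$ to $b$ and follow the quantity $Z_{(a,s)}(H)-Z_{(a,s)}(H')+v(s)$. At a zero of $H$, the difference of the two counts grows by one, while $v$ drops from $1$ to $0$. At a zero of $H'$ with $H\ne0$, the difference drops by at least one, while $v$ grows by at most one. The quantity never increases, which is (\ref{rolle}). \qed
\end{proof}

The lemma applies to the pairs $(X_i,X_{i+1})$ and $(Y_i,Y_{i+1})$, with $w=1$. By (\ref{GF}) it also applies to $(X_i,Y_i)$ on $s<1$, with $w=1/(1-s)$. The next two lemmas supply the boundary terms.

\begin{lemma}\label{lem:match}
For $0\le i\le2\ell$ and $s$ slightly less than $1$, $X_i'$ and $Y_i'$ have the same sign.
\end{lemma}

\begin{proof}
By (\ref{GF}), $X_i(1)=Y_i(1)$. Call this value $X_*$. Both roots are simple, so both curves are analytic near $s=1$. Expanding there and using (\ref{GF}),
\[
F_i(s,X_*)=\sum_{m\ge1}b_m(s-1)^m,\qquad
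G_i(s,X_*)=\sum_{m\ge1}(n-1-i-m)\,b_m(s-1)^m .
\]
Let $b_m$ be the first non-zero coefficient. Since $F_{2\ell+1}(1,X_*)<0$, we have $i+m\le2\ell+1\le n-1$. If $i+m<n-1$, the two functions have the same sign near $s=1$. If $i+m=n-1$, then $b_m$ and $b_{m+1}$ are positive multiples of $F_{2\ell+1}(1,X_*)$ and $F_n(1,X_*)$, so both are negative. The leading term of $G_i$ is then $b_{m+1}(1-s)(s-1)^m$, which for $s<1$ has the sign of $b_m(s-1)^m$.

In either case, $X_i-X_*$ and $Y_i-X_*$ have the same sign just to the left of $1$. Both are analytic and vanish at $1$, so their derivatives also have the same sign there. \qed
\end{proof}

For $0\le j\le\ell$, let $e_j$ be the sign of $\rho_m-\rho_j$, where $m$ is the first index with $j<m\le\ell$ and $\rho_m\ne\rho_j$. If there is no such index, put $e_j=-1$. In particular $e_\ell=-1$.

\begin{lemma}\label{lem:origin}
For small $s>0$, $X_0'$ is negative, and $Y_i'$ has the sign $e_{\lceil i/2\rceil}$ for $0\le i\le2\ell$.
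\end{lemma}

\begin{proof}
Since $F(0,X)=n\alpha_0>0$, we have $X_0\to\infty$ as $s\to0$. This gives the first claim. By (\ref{Lphi}),
\[
G=\sum_{j=0}^{\ell}g_j(X)s^{2j}+O(s^{2\ell+1}),
\]
where $g_j=(2j+1)(2j+2)\alpha_{j+1}X^j(\rho_j-X)$ if $\rho_j$ is finite, and $g_j>0$ if $\rho_j=\infty$. Put $j=\lceil i/2\rceil$. Then $s^{i-2j}G_i=(2j)_i\,g_j(X)+O(s)$. If $\rho_j=\infty$, then $Y_i\to\infty$ as $s\to0$, so $Y_i'<0$, as claimed.

If $\rho_j$ is finite, $Y_i$ extends analytically to $s=0$ with $Y_i(0)=\rho_j$. For small $s$, both $Y_i-\rho_j$ and $Y_i'$ have the sign of $G_i(s,\rho_j)$. This is the sign of the first non-zero Taylor coefficient of $G(s,\rho_j)$ of degree above $2j$. If that degree is at most $2\ell$, the coefficient is $g_m(\rho_j)$, with $m$ as in the definition of $e_j$. If it exceeds $2\ell$, the coefficient is negative because $G_{2\ell+1}<0$. In both cases its sign is $e_j$. \qed
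\end{proof}

\subsection{Proof of Theorem \ref{thm:rule}}

Choose $s_0\in(1/2,1)$ so close to $1$ that none of the derivatives $X_i',Y_i'$ with $i\le2\ell$ vanishes on $[s_0,1)$. Let $V$ denote the number of sign changes in a sequence. By Lemma~\ref{lem:match},
\[
V_i\equiv V(X_i',\dots,X_{2\ell}')\big|_{s_0}=V(Y_i',\dots,Y_{2\ell}')\big|_{s_0}.
\]

\paragraph{The region $s>s_0$.}
In Cases (i) and (ii), $X_{2\ell}'<0$ throughout this region by Lemma~\ref{lem:curves}(c). In Case (iii), $X_{2\ell}'<0$ for $s\le1$. For $s>1$ the chain then continues with $X_{n-2}$ and $X_{n-1}$, and $X_{n-1}'<0$ because $F_n<0$. Two uses of Lemma~\ref{lem:rolle} show that $X_{2\ell}'$ has at most two zeros there. In all cases, therefore, $Z_{(s_0,\infty)}(X_{2\ell}')\le2\sigma$. Summing (\ref{rolle}) along the chain and discarding the non-positive terms at the upper end gives
\begin{equation}\label{outer}
Z_{(s_0,\infty)}(X_i')\le V_i+2\sigma .
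\end{equation}

\paragraph{The region $s<s_0$.}
Here $Y_{2\ell}'<0$. Summing (\ref{rolle}) along the second chain, and this time keeping both boundary terms, gives
\begin{equation}\label{inner}
Z_{(0,s_0)}(Y_i')\le V(Y_i',\dots,Y_{2\ell}')\big|_{0^+}-V_i .
\end{equation}

\paragraph{Davies points.}
Apply Lemma~\ref{lem:rolle} to $(X_0,Y_0)$ on $(0,s_0)$, and use (\ref{outer}) and (\ref{inner}) with $i=0$. The term $V_0$ cancels. By Lemma~\ref{lem:origin},
\[
N_D\le V(X_0',Y_0',\dots,Y_{2\ell}')\big|_{0^+}+2\sigma=V(-1,e_0,\dots,e_\ell)+2\sigma .
\]
The last sequence begins and ends with $-1$. It has one block of positive entries for each rise of $(\rho_0,\dots,\rho_\ell)$, and so it has $2A$ sign changes.

\paragraph{Critical points.}
If $\ell=0$, then $d=4$, $B=0$ and $\sigma=1$. The curve $X_1=X_{n-2}$ exists only for $s>1$. One use of Lemma~\ref{lem:rolle} gives $N_c\le1$, as required.

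Let $\ell\ge1$ and $s_1=1/(n-2)$. Since $F_1(s_1,X)<0$ for all $X>0$, we have $X_1\to0$ as $s\downarrow s_1$, so $X_1'>0$ just above $s_1$. Write $[\,\cdot\,]$ for $1$ or $0$ according as the enclosed statement is true or false. Lemma~\ref{lem:rolle} gives
\begin{align*}
Z_{(s_1,s_0)}(X_1')&\le Z_{(s_1,s_0)}(Y_1')+[Y_1'(s_1^+)<0]\\
&\le Z_{(0,s_0)}(Y_1')+[Y_1'(0^+)<0].
\end{align*}
The second step holds because $Y_1'$ must vanish in $(0,s_1]$ if it is positive near $0$ and negative just above $s_1$. Using (\ref{outer}) and (\ref{inner}) with $i=1$, we obtain
\[
N_c\le V(+1,e_1,\dots,e_\ell)+2\sigma=2B-1+2\sigma .
\]
This completes the proof. \qed

\section{Black holes that attain the bounds}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. Take $k=\lfloor n/2\rfloor$, so that $n=2k+\sigma$, $\ell=k-1$ and $k\le n-2$. The bound (\ref{Ndk}) becomes $\mathcal N=2\lfloor k/2\rfloor+2\sigma$. It suffices to arrange that $\tau(u)=1$ has $\mathcal N+1$ solutions, since Rolle's theorem then supplies $\mathcal N$ Davies points. We therefore set $X=1$ and $s=u$.

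\paragraph{The starting point.}
Take $c=0$ and $\alpha_j=\binom n{2j}$, so that all $\rho_j$ equal one. Then
\[
p=\tfrac12\big[(1+u)^n+(1-u)^n\big],\qquad F=np-(1+u)p'=n(1-u)^{n-1}.
\]
The polynomial $h$ has the $k$ simple negative zeros $-\tan^2[(2i-1)\pi/2n]$, $i=1,\dots,k$. A small change of the couplings keeps them positive and keeps these zeros real and simple. Thus $h$ still increases to the right of its largest zero, and the AdS exterior exists.

\paragraph{The available perturbations.}
Since $(n-2k)(n-2k-1)=0$, Eq.~(\ref{Lphi}) shows that $\mathcal L$ maps the span of $\varphi_0,\dots,\varphi_k$ onto the polynomials of degree at most $k-1$ in $z=u^2$. Such polynomials have arbitrary Taylor coefficients of orders $0,\dots,k-1$ at $u=1$. Moreover, $\mathcal L$ multiplies $(u-1)^m$ by $n-1-m$, which is positive for $m\le k$. Hence, by changing the couplings, we can adjust the first $k$ Taylor coefficients of $F$ at $u=1$ freely.

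In particular, there are numbers $a_j$ for which $E=\sum_ja_j\varphi_j-u^{2n-2}$ is $O((u-1)^k)$. We need the sign of its leading term. We have
\[
\mathcal LE=g(z)-\chi(z),\qquad \chi(z)=(n-1)\big(2z^{n-3/2}-z^{n-1}\big),
\]
with $g$ a polynomial of degree at most $k-1$. The leading term of $\mathcal LE$ is therefore $-\chi^{(k)}(1)(z-1)^k/k!$. From $(y-\frac12)^2>y(y-1)$ we get
\[
\left(\frac{(n-3/2)_k}{(n-1)_k}\right)^2>\frac{n-1-k}{n-1}\ge\frac13>\frac14 ,
\]
so that $\chi^{(k)}(1)>0$. It follows that $E=-b(u-1)^k+\dots$ with $b>0$.

\paragraph{The zeros.}
Fix a small $\eta>0$, and take $c=\eta$ and $\alpha_j=\binom n{2j}+\eta a_j$. Then
\[
F=n(1-u)^{n-1}+\eta E .
\]
This function is positive at $u=1/2$, behaves as $-\eta b(u-1)^k$ near $u=1$, has the sign $(-1)^{n-1}$ at $u=2$, and is negative at large $u$. So it changes sign in $(1/2,1)$ when $k$ is even. It changes sign in each of $(1,2)$ and $(2,\infty)$ when $n$ is odd.

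Next, change the couplings by $O(\epsilon)$ so that the first $k$ Taylor coefficients of $F$ become those of $-\eta b\prod_{i=1}^k(u-1-i\epsilon)$. As $\epsilon\to0$,
\[
\epsilon^{-k}F(1+\epsilon y)\longrightarrow-\eta b\prod_{i=1}^k(y-i)
\]
locally uniformly in $y$. For small $\epsilon$ this produces $k$ zeros near $u=1$, while the earlier sign changes persist. The total is $k+[k\text{ even}]+2\sigma=\mathcal N+1$. By Theorem~\ref{thm:rule} there are exactly $\mathcal N$ Davies points, and all are simple.

\paragraph{The critical points.}
Let $\tau_1=(np-up'-cu^{2n-2})'/p''$ be the temperature on the spinodal curve $F_1=0$. Its stationary points with $\tau_1>0$ are the critical points, and
\[
\tau'=\frac{p''}{p'}\,(\tau_1-\tau).
\]
At a Davies point, $\tau_1=\tau>0$ and $\tau''=(p''/p')\tau_1'$. Thus $\tau_1'$ has opposite signs at consecutive Davies points and vanishes between them. The set where $\tau_1>0$ is an interval, by Descartes' rule. This gives $\mathcal N-1$ critical points.

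These critical points have positive pressure. Indeed, they occur at the value $\alpha_0+p'^2\tau'/(np'')$ of the cosmological coupling, which exceeds $\alpha_0$ wherever $\tau'>0$. This covers the last interval between Davies points. All the other intervals shrink to $u=1$ as $\eta\to0$, and there $\tau'\to0$ and $\alpha_0\to1$.

Finally, at fixed $k$ the function $\mathcal N(d,k)$ is largest at $d=2k+2$, and at fixed $d$ it is largest at $k=\lfloor(d-1)/2\rfloor$. Both are among the cases just constructed. This proves Theorem~\ref{thm:sharp}. \qed

\section{Quasi-topological towers and theories with a unique vacuum}\label{sec:app}

\subsection{Vanishing couplings and infinite towers}

The ratios (\ref{rho}) involve only $\alpha_0,\dots,\alpha_{\ell+1}$, and $\ell$ is bounded by the dimension. This allows us to pass to the limit of infinite order.

\begin{theorem}\label{thm:tower}
Let $h=\sum_j\alpha_j\psi^j$ have $\alpha_0,\alpha_1>0$, all $\alpha_j\ge0$, and a positive radius of convergence $\psi_0\le\infty$. Let the charge be arbitrary, possibly zero. Among the black holes with $r_+^{-2}<\psi_0$ and $T>0$ there are at most $\mathcal N_d$ distinct Davies points. There are at most $\mathcal N_d-1$ critical points at which the spinodal temperature has a local extremum. If $h$ has finite degree $k$, then $\mathcal N_d$ may be replaced by $\mathcal N(d,k)$.
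\end{theorem}

\begin{proof}
The analytic function $\tau$ is not constant, since it diverges at $u=0$. Take any $N$ distinct zeros of $\tau'$ with $\tau>0$. By (\ref{temp}),
\[
\frac{\partial\tau'}{\partial\alpha_0}=-\frac{np''}{p'^2}<0 .
\]
Zeros at which $\tau'$ changes sign survive a small change of $\alpha_0$. A zero at which $\tau'$ touches the axis from above splits into two sign changes when $\alpha_0$ is raised. A zero at which it touches from below does so when $\alpha_0$ is lowered. Choosing the direction that splits the more numerous kind, we obtain at least $N$ sign changes in a compact interval on which $\tau>0$.

Now truncate the series at a high order, if it is infinite, and replace any vanishing coefficient or charge by a small positive number. The new $\tau$ and $\tau'$ are uniformly close to the old ones on that interval, so the sign changes persist. Theorem~\ref{thm:rule} then bounds $N$. The same approximation preserves the sign changes of $\tau_1'$, which proves the claim about critical points. \qed
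\end{proof}

Since $\mathcal N_5=\mathcal N_7=2$, these theories have at most two locally stable branches in five and seven dimensions. No choice of non-negative couplings, however many, produces a triple point of black holes there. The tower $h=\alpha_0+\psi/\sqrt{1-\alpha^2\psi^2}$ is one example. For it, a single extremum of the five-dimensional spinodal was found numerically in \cite{haowang}. Theorem~\ref{thm:tower} shows that there can be no second one, for any value of the parameters.

\subsection{Theories with a unique vacuum}

The black holes of \cite{ctz,psk}, in units of the AdS radius, have $h=(1+\psi)^k$ with $2k\le n$. In the notation of \cite{psk}, $c=\epsilon G_kQ^2$. Put $\delta=d-2k-1$ and $x=r_+^2$. Equations (\ref{temp}) and (\ref{rho}) become
\begin{equation}
4\pi kT=nr_++\frac{\delta}{r_+}-\frac{c\,(1+x)^{1-k}}{r_+^{2n-2k-1}},\qquad
\rho_j=\frac{(n-2j)(n-2j-1)}{2(k-j)(2j+1)} .
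\end{equation}

\paragraph{Case (i): $d\ge2k+3$.}
For real $j\in[0,k)$, $\rho_j$ is a convex function divided by a positive concave one. Its sublevel sets are therefore intervals, so the sequence cannot fall after it has risen. Since $\rho_k=\infty$, we have $A=1$ and $N_D\le2$.

\paragraph{Case (ii): $d=2k+1$.}
Here $\rho_j=(2k-2j-1)/(2j+1)$ decreases, so $N_D=0$. The specific heat is positive at every radius and charge, in agreement with \cite{mp,kuang}. These theories are an exception to the statement in \cite{psk} that two turning points occur for all $d$ and $k$.

\paragraph{Case (iii): $d=2k+2$.}
Here $\rho_j=(2k-2j+1)/(2j+1)$ decreases, so $A=0$ and $N_D\le2$.

\medskip
For $d\ge2k+2$ we can locate the divergences. The derivative $dT/dr_+$ is a positive multiple of $c-\mathcal C(x)$, where
\begin{equation}
\mathcal C(x)=\frac{x^{n-k-1}(1+x)^k(\delta-nx)}{(2n-2k-1)+(2n-3)x}.
\end{equation}
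This function is positive exactly on $0<x<\delta/n$ and vanishes at both ends. Every solution of $\mathcal C(x)=c$ has positive temperature, because there
\[
4\pi kTr_+=nx+\delta-\frac{(\delta-nx)(1+x)}{(2n-2k-1)+(2n-3)x}>0 .
\]
The bound $N_D\le2$ says that $\mathcal C$ takes each positive value at most twice, with multiplicity. So $\mathcal C$ has a single stationary point $x_*$ in $(0,\delta/n)$, its maximum. It is the root in that interval of
\begin{equation}
\frac{n-k-1}{x}+\frac{k}{1+x}=\frac{n}{\delta-nx}+\frac{2n-3}{(2n-2k-1)+(2n-3)x}.
\end{equation}

The critical charge is $c_*=\mathcal C(x_*)$. For $c>c_*$ all black holes are locally stable. For $0<c<c_*$ there are exactly two Davies points, and the branches are stable, unstable and stable in order of increasing size. This order is the same for all $d\ge2k+2$ and all $k$, so the alternative order reported in \cite{psk} does not occur at positive temperature. As the bath is heated, the global minimizer of the free energy must pass from the first branch to the third, and it does so in exactly one first order transition. For $k=1$ and $d=4$ the formula gives the familiar value $c_*=1/36$ \cite{cejm}.

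\subsection{Comparison with known examples}

For Gauss-Bonnet gravity we have $B=1$. Theorem~\ref{thm:rule} then allows three critical points in $d=6$ and only one in every other dimension, as found in \cite{fkms,xiaxu}. In $d=6$ with $\alpha_1=1$, four Davies points require $\rho_0<\rho_1$, that is, $16\pi P\alpha_2<1$.

The fourth order example of Wu and Mann \cite{wumann} has $d=10$ and
\[
(\alpha_0,\dots,\alpha_4)\approx(0.0036835,\ 1,\ 26.367,\ 132.46,\ 106.91).
\]
Substitution in (\ref{rho}) gives
\[
(\rho_0,\rho_1,\rho_2,\rho_3)\approx(0.13261,\ 0.13274,\ 0.13270,\ 0.13275).
\]
The sequence has two rises, exactly as Theorem~\ref{thm:rule} requires for their six Davies points. The middle step is only about three parts in $10^4$. If it were reversed, six Davies points would be impossible at every charge and pressure, which illustrates the fine tuning that they reported. Their examples in $d=10$ and $d=14$ both reach $\mathcal N_d$.

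\section{Conclusions}\label{sec:concl}

We have bounded the total number of divergences of the specific heat of charged, spherically symmetric Lovelock-AdS black holes with non-negative couplings. For positive couplings the bound is read off from the ratios (\ref{rho}), without solving for the temperature and without reference to the charge. The same argument bounds the number of critical points, and the number of first order transitions on an isobar follows. The resulting maxima for Davies points and critical points are exact for each order and for each dimension.

The two divergences seen graphically in the unique-vacuum theories \cite{psk} are the simplest case of this rule: the ratios in those theories have at most one rise. At the other extreme, quasi-topological terms beyond the highest Lovelock order cannot increase the maximum, even when infinitely many are present.

Two questions remain open. We have not shown that $\mathcal N(d,k)$ is attained for every individual pair with $d\ge2k+3$, and the true maximum may be smaller when $d$ is much larger than $k$. Also, the proof uses the signs of the couplings in Lemma~\ref{lem:curves}, and it does not cover negative couplings or the ensemble at fixed electric potential.

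\end{document}
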